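\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\begin{document}
\title{Bounds on the relation between local diffusivity and basin depth in the Kob-Andersen Lennard-Jones model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the Kob-Andersen mixture coupled to a Langevin thermostat, the activation energy for single particle motion is bounded by a constant. The constant does not depend on temperature, on the number of particles, or on the potential energy landscape basin in which the system starts, provided the basin free energy per particle is bounded. We also prove an Arrhenius lower bound on the long time diffusion coefficient, uniform in system size. At high friction we bound this coefficient by a sum over basins of purely static terms. It follows that the Adam-Gibbs form of the local diffusivity cannot persist down to the Kauzmann energy, and that no Vogel-Fulcher or other super-Arrhenius law describes self-diffusion in the low temperature limit. The constants are far larger than the barriers measured in simulations.
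\end{abstract}

\maketitle

A supercooled liquid spends most of its time vibrating around local minima of its potential energy, the inherent structures, and it diffuses by passing from the basin of one minimum to that of another. Its thermodynamics can be written in terms of the depth per particle $e$ of the basins, their vibrational free energy, and the configurational entropy per particle $s_{conf}(e)$ that counts them \cite{sw,review}. How far these quantities also fix the dynamics is a long-standing question.

La Nave, Sastry and Sciortino \cite{lss} addressed it by simulating 155 particles of the Kob-Andersen mixture \cite{ka} at temperatures $0.446\le T\le0.65$. They assigned a depth and a local diffusivity to each trajectory, over the time that the mean square displacement (MSD) needs to reach one. Their data are described by
\begin{equation}
D(T)=\int D(e,T)P(e,T)\,de,\qquad D(e,T)=D_\infty e^{-f(e)/T},\qquad f(e)=\frac{B}{s_{conf}(e)},
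\label{eq:lss}
\end{equation}
where $P(e,T)$ is the equilibrium distribution of depths. The last relation is a basin by basin version of the Adam-Gibbs (AG) law \cite{ag}. It makes the barrier $f$ diverge at the Kauzmann energy $e_K=-7.81$, where the extrapolated $s_{conf}$ vanishes.

Simulations cannot decide whether this divergence is real. A metabasin analysis of the same model gave a different barrier function \cite{dh}, and later studies reported a crossover in its dynamics \cite{ds} and deviations from the AG law in other models \cite{ozawa}. The idea that local moves of finite cost prevent a complete arrest is an old one \cite{still}, and theories built on local barriers are reviewed in Ref.~\cite{local}. Exact results are more limited. Eckmann and Procaccia \cite{ep} argued that soft particles have no singularity at $T>0$, but they considered a finite number of particles. Montanari and Semerjian \cite{ms} bounded relaxation times in terms of a static length, which may itself diverge. Positivity of $D$ in infinite systems is known for Brownian particles with a hard core \cite{osada} and for lattice gases \cite{lattice}. We are not aware of a bound on the activation energy of an atomistic glass former that is uniform in size and temperature, or of one that applies to individual basins.

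In this Letter we prove such bounds, directly from the pair potential. We consider $N$ particles at density $1.2$ in a periodic cube of side $L>5$, which includes the case $N=155$ \cite{model}. They obey Newton's equations with a thermostat of any strength $\gamma>0$,
\begin{equation}
dr_i=p_i\,dt,\qquad dp_i=-\nabla_iU\,dt-\gamma p_i\,dt+\sqrt{2\gamma T}\,d\mathcal W_i ,
\label{eq:dyn}
\end{equation}
where the $\mathcal W_i$ are independent Wiener processes. We take $0<T\le1$ and write $\beta=1/T$ and $\Gamma=\gamma+1/\gamma$. Probabilities and averages $\langle\cdot\rangle$ refer to canonical equilibrium. Displacements $\Delta r_i$ are measured in the center of mass frame, and an overbar denotes a time average over $[0,t]$.

Our first result concerns the overlap $Q$, the fraction of $A$ particles with $|\Delta r_i|\le\ell$. \emph{For any positive $\ell$, $\delta$ and $\phi$ there is a constant $E$ such that, for all $N\ge20/\delta$, $T\le1$ and $\gamma>0$,}
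\begin{equation}
{\rm Prob}\left[\,\overline Q\ge\delta\,\right]\le e^{-\phi N/T}\qquad\mbox{\emph{whenever}}\quad t\ge\Gamma e^{E/T}.
\label{eq:one}
\end{equation}
Our second result concerns the long time diffusion coefficient of either species. \emph{There is a constant $E_*$ such that, for all $N$, $T\le1$ and $\gamma>0$,}
\begin{equation}
D(T)\ge\Gamma^{-1}e^{-E_*/T}.
\label{eq:two}
\end{equation}
The proof of Eq.~(\ref{eq:two}) also gives an exact counterpart of the basin sum in Eq.~(\ref{eq:lss}), namely Eq.~(\ref{eq:sum}) below.

Equation~(\ref{eq:one}) applies to individual basins because $\phi$ is arbitrary. Let $t_1$ be the first time at which the MSD of the $A$ particles reaches one along a trajectory. Define the local diffusivity of that trajectory as the mean slope $1/(6t_1)$ \cite{window}. If $t_1>t$, then $\overline Q\ge3/4$ for $\ell=2$, so Eq.~(\ref{eq:one}) bounds the probability of this event. Now take $\phi\ge1$ and any class $\mathcal C$ of trajectories whose probability is at least $e^{-\phi N/2T}$. Within $\mathcal C$, the fraction with $t_1>\Gamma e^{E/T}$ is at most $e^{-\phi N/2T}<1/2$. The mean local diffusivity of the class therefore satisfies
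\begin{equation}
D(\mathcal C,T)\ge\frac{e^{-E/T}}{12\,\Gamma}.
\label{eq:local}
\end{equation}
The class may be defined by the initial basin, or by the time averaged depth as in Ref.~\cite{lss}. With $\ell=0.3$ and $\delta=0.37$, the same argument gives an Arrhenius upper bound on the relaxation time $\tau_\alpha$ defined from the overlap.

The condition on $\mathcal C$ is a thermodynamic one. For a set $\mathcal B$ of basins, let $\phi_{\mathcal B}=-(T/N)\ln\left(L^{-3N}\int_{\mathcal B}e^{-\beta U}\right)$ be its excess free energy per particle. We show below that $U\ge-CN$, so the probability of starting in $\mathcal B$ is at least $e^{-(\phi_{\mathcal B}+C)N/T}$. A single $E$ thus serves for all $\mathcal B$ with $\phi_{\mathcal B}$ below a given value. For one inherent structure together with its relabelings, $\phi_{\mathcal B}$ is $e$ plus the vibrational free energy per particle, up to a term of order $T$. The configurational entropy does not enter, and it is irrelevant whether a crystal dominates the equilibrium measure. If the local diffusivity is written as in Eq.~(\ref{eq:lss}), then for all such basins
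\begin{equation}
f(e)\le E+T\ln(12\,\Gamma D_\infty).
\label{eq:f}
\end{equation}
The AG form of $f$ must consequently fail before $s_{conf}$ reaches zero.

We now turn to the proofs, beginning with two static estimates. The symbols $C$, $C'$, $C_1$ denote constants independent of $N$, $T$, $\gamma$ and $t$. The values of $C$ and $C'$ may change from line to line. We split each pair potential as $v=h-g$, with $h=\max(v,0)$. The repulsion $h$ is nonincreasing and behaves as $r^{-12}$ at small $r$. The attraction satisfies $0\le g\le3/2$. Both vanish beyond $r=2.5$, and $|v'|\le C(1+h)^2$. We write $H=\sum_{i<j}h_{ij}$.

Divide the box into equal cubic cells of side between $1/2$ and $1$. Let cell $c$ contain $n_c$ particles, with mutual repulsion $H_c$. If $n_c$ is large, cut the cell into $\lfloor(n_c/2)^{1/3}\rfloor^3$ equal cubes. At least $n_c/2$ pairs then share a cube, and each such pair has $h\ge n_c^4/C$. Hence
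\begin{equation}
n_c^5\le C(1+H_c).
\label{eq:cell}
\end{equation}
In particular, $n_c^2$ is bounded by an arbitrarily small multiple of $H_c$ plus a constant. The total attraction is at most $C\sum_cn_c^2$, and so $U\ge H/2-CN$.

Next let $W(x)$ be the energy of a particle added at $x$ to any configuration of at most $N$ particles. Spheres of radius $0.35$ around the particles cover less than a quarter of the box. The integral of the added repulsion over the remaining volume is at most $CL^3$. By Markov's inequality there is a constant $w_0$ such that $W\le w_0$ in at least half of the box. Therefore
\begin{equation}
\int e^{-\beta W(x)}\,dx\ge\tfrac12L^3e^{-\beta w_0}.
\label{eq:insert}
\end{equation}
Adding the particles one at a time bounds the partition function from below. Together with $U\ge H/2-CN$, this gives $\langle e^{\beta H/2}\rangle\le e^{C\beta N}$. For the momenta, $\langle e^{\beta|p|^2/4}\rangle=2^{3N/2}$. By Jensen's inequality and stationarity, the same upper bounds hold for $\overline H$ and $\overline{|p|^2}$. Thus there is a $C_1$, depending only on $\phi$, such that
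\begin{equation}
\overline H,\quad\overline{|p|^2},\quad|p(0)|^2,\quad|p(t)|^2\ \le\ C_1N
\label{eq:calm}
\end{equation}
except with probability $\frac12e^{-\phi\beta N}$.

Both proofs use the same dynamical identity. The generator of Eq.~(\ref{eq:dyn}) is $\mathcal A+\mathcal S$. The Liouville part $\mathcal A=p\cdot\nabla-\nabla U\cdot\nabla_p$ is antisymmetric in equilibrium, and the thermostat part $\mathcal S=\gamma(T\nabla_p^2-p\cdot\nabla_p)$ is symmetric. For a vector field $V=(V_i)$ on configuration space, define
\[
\mathcal DV=e^{\beta U}\nabla\cdot(e^{-\beta U}V),\qquad G=p\cdot V,\qquad G_2=p\cdot(p\cdot\nabla)V-T\,\nabla\cdot V .
\]
Direct differentiation gives
\begin{equation}
\mathcal AG=G_2+T\,\mathcal DV,\qquad\mathcal SG=-\gamma G,\qquad\mathcal SG_2=-2\gamma G_2 .
\label{eq:gen}
\end{equation}
For Eq.~(\ref{eq:one}) we construct a field that exchanges particles, and for Eq.~(\ref{eq:two}) one that transports a particle inside a cavity. The standard tools used along the way are credited in Ref.~\cite{tools}.

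To prove Eq.~(\ref{eq:one}) we show that, for a suitable $V$, an immobile trajectory has a large value of $\overline{\mathcal DV}$, and then that such values are improbable. In this proof $C$ may depend on $\ell$, $\delta$ and $\phi$. Set $\ell'=\ell+1$. We use three parameters, to be fixed later: a length $\Lambda>\max(5,2\ell')$, a large number $n_0$ and a small length $b$. Constants that also depend on these three are written $C'$.

To record displacements, we attach to each particle a passive variable $u_i$ on a three-dimensional torus of side $4\Lambda$, with $\dot u_i=p_i-N^{-1}\sum_kp_k$. The $u_i(0)$ are uniform and independent of each other and of the physical trajectory, so the extended process is stationary. Equation~(\ref{eq:gen}) remains valid for fields $V(r,u)$ if $\nabla$ is read as $\nabla_r+\Pi\nabla_u$, where $\Pi$ projects out the center of mass. Let $\eta(x)$ be $0$ for $x\le1$, $1$ for $x\ge2$, and linear in between. Put $\chi(u)=1-\eta(|u|/\ell')$, with $|u|$ the distance from the origin on the torus.

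A bond is an ordered pair $i\ne j$ of $A$ particles together with a periodic image $z$ of $r_i-r_j$, with $|z|<\Lambda$. Its midpoint is $m=r_i-z/2$. Changing the bond vector from $z$ to $y$ means adding $(y-z)/2$ to $r_i$ and $u_i$, and subtracting it from $r_j$ and $u_j$. This leaves $m$, the center of mass and $u^\circ=u_i-z/2$ unchanged. We call the resulting energy $U(y)$. The two particles are identical, so $U(-y)=U(y)$.

Let $\Omega$ be the ball of radius $\Lambda/2$ and let $K(y)=|\Omega\cap(\Omega+y)|/|\Omega|$. Then $0\le K\le1$ and $\int K=|\Omega|$. Let $d(y,w)$ be the least distance of $i$ or $j$ from any other particle, including each other, while the bond vector runs along the segments $[y,w]$ and $[-y,w]$. Let $\nu=\sum_ke^{-|r_k-m|/\Lambda}$, summed over all $k\ne i,j$ and their images. We define
\begin{align}
a(y)&=\chi(u^\circ+y/2)-\chi(u^\circ-y/2),\nonumber\\
q(y,w)&=K(y)\,\frac{K(w)}{|\Omega|}\,\eta\!\left(\frac{d(y,w)}{b}\right)\left[1-\eta\!\left(\frac{\nu}{n_0}\right)\right],\nonumber\\
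F(y,w)&=a(y)\,q(y,w)\,e^{-\beta U(y)},\nonumber\\
J(z)&=\int d\xi\int_0^1ds\ \xi\,F\big(z-s\xi,\,z+(1-s)\xi\big).
\label{eq:flux}
\end{align}
The current $J$ carries an amount $F(y,w)$ along each segment from $y$ to $w$. The divergence of its integrand is $-dF/ds$, so
\[
\nabla_z\cdot J=\int F(z,w)\,dw-\int F(y,z)\,dy .
\]
The last integral vanishes because $F$ is odd in $y$. We let each bond contribute $e^{\beta U}J/2$ to $V_i$ and $-e^{\beta U}J/2$ to $V_j$. Then $\Pi V=V$, and
\begin{equation}
\mathcal DV=\sum_{\rm bonds}\kappa\,\big[\chi(u_i)-\chi(u_i-z)\big],\qquad\kappa=\int q(z,w)\,dw\le K(z).
\label{eq:div}
\end{equation}

This field is at most of Arrhenius size. Where the integrand of Eq.~(\ref{eq:flux}) is nonzero, $i$ and $j$ stay at least $b$ away from all particles along the segment. Moreover $\nu<2n_0$, so at most $6n_0$ other particles lie within $\Lambda$ of $m$, and only these interact with $i$ or $j$. Hence $U(z)-U(z-s\xi)$ and its gradient are bounded by $C'$. The contribution of one bond, and its derivative with respect to $u_i$, are then bounded by $e^{C'\beta}$. Its derivative with respect to any $r_k$ is bounded by $e^{C'\beta}e^{-|r_k-m|/\Lambda}$, summed over the images of $k$.

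If two contributing bonds have midpoints within $\Lambda/2$, both ends of one lie within $\Lambda$ of the midpoint of the other. So there are at most $C'$ contributing midpoints in any unit volume. The absolute row and column sums of $\nabla_rV$ and $\nabla_uV$ are therefore at most $e^{C'\beta}$, which bounds their operator norms. We obtain
\begin{equation}
|V|^2\le\Theta^2N,\qquad\|\nabla V\|_{op}\le\Theta,\qquad\Theta=e^{C'\beta}.
\label{eq:size}
\end{equation}

Consider now a trajectory that obeys Eq.~(\ref{eq:calm}), has $\overline Q\ge\delta$, and has $|u_i(0)|\le1$ for all $i$. By Eq.~(\ref{eq:div}), $\mathcal DV\ge S_1-S_2-S_3$, where
\[
S_1=\sum_{\rm bonds}K(z)\chi(u_i),\qquad S_2=\sum_{\rm bonds}\chi(u_i-z),\qquad S_3=\sum_{\rm bonds}[K(z)-\kappa].
\]
Equation~(\ref{eq:cell}) gives $\overline{\sum_cn_c^3}\le CN$. Let $N_i(R)$ count the particles and images within a distance $R\ge1$ of particle $i$. H\"older's inequality then gives
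\begin{equation}
\overline{\textstyle\sum_iN_i(R)^2}\le CNR^6,\qquad\overline{\textstyle\sum_iN_i(R)}\le CNR^3 .
\label{eq:count}
\end{equation}

In $S_1$ we keep only the bonds among the $I=0.8NQ$ particles of type $A$ with $|\Delta r_i|\le\ell$. All of them have $\chi(u_i)=1$. Let $o_i(x)$ count the images of $i$ in $\Omega+x$. Its integral over the box is $|\Omega|$, and $o_i\le(1+\Lambda/L)^3\le4+4\Lambda^3/L^3$. Summing over these $I$ particles and using the Cauchy-Schwarz inequality,
\[
S_1\ge\frac1{|\Omega|}\int dx\Big[\Big(\sum_io_i\Big)^2-\sum_io_i^2\Big]\ge\frac{\Lambda^3}{L^3}\Big(\frac\pi6I^2-4I\Big)-4N .
\]
Since $\overline I\ge0.8\delta N\ge16$, the time average of the last bracket is at least $\overline I^{\,2}/4$. Hence $\overline{S_1}\ge N(\delta^2\Lambda^3/6-4)$.

In $S_2$, the vectors $z$ that contribute for a given $i$ lie in a single ball of radius $2\ell'$, because $\Lambda>2\ell'$. This ball meets at most $C$ cells. The number of such $z$ is therefore at most $C(\sum'n_c^2)^{1/2}$, where the sum runs over the cells within $\Lambda$ of $r_i$. Summing over $i$ gives $S_2\le CN^{1/2}(\Lambda^3\sum_cn_c^3)^{1/2}$, so $\overline{S_2}\le CN\Lambda^{3/2}$.

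To estimate $S_3$, call particle $i$ crowded if it has a neighbor within $\sqrt b$, or if $\sum_ke^{-|r_k-r_i|/\Lambda}>n_0/2$, images included. By Eqs.~(\ref{eq:calm}) and (\ref{eq:count}), the time averaged fraction of crowded particles is at most $C(b^6+\Lambda^3/n_0)$. By the Cauchy-Schwarz inequality and Eq.~(\ref{eq:count}), bonds with a crowded end contribute at most $CN\Lambda^3(b^6+\Lambda^3/n_0)^{1/2}$ to $\overline{S_3}$.

Every other bond has $\nu\le n_0$. It also has $d(z,w)\ge2b$, unless one of the two segments passes within $4b$ of an obstacle. The obstacles are the points $\pm2(r_k-m)$ and the points of $L\mathbb Z^3$, and at most $C(n_0+\Lambda^3)$ of them are within reach. Each is at least $\sqrt b$ away from $\pm z$, so it blocks a solid angle of at most $Cb$. For such a bond $K-\kappa\le C(n_0+\Lambda^3)b$. Collecting the three estimates,
\begin{equation}
\frac{\overline{\mathcal DV}}{N}\ge\frac{\delta^2\Lambda^3}{6}-4-C\Lambda^{3/2}-C\Lambda^3\left[\Big(b^6+\frac{\Lambda^3}{n_0}\Big)^{1/2}+(n_0+\Lambda^3)\,b\right].
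\label{eq:drift}
\end{equation}
We choose first $\Lambda$, then $n_0$, then $b$, so that the right side exceeds $2$.

The field $V$ is Lipschitz, and we now smooth it by convolution with a narrow kernel. This preserves Eq.~(\ref{eq:size}). It changes $\mathcal DV$ by a uniformly small amount, since $\nabla\cdot V$ is continuous and $V_i$ vanishes wherever $i$ has a neighbor within $b$. We may therefore take $V$ smooth, with $\overline{\mathcal DV}\ge N$ on the trajectories considered.

It remains to show that this is improbable. The time reversed process has generator $-\mathcal A+\mathcal S$. For a smooth observable $O$, It\^o's formula applied in the two directions of time reads
\[
O(t)-O(0)=\int_0^t(\mathcal A+\mathcal S)O\,ds+M[O],\qquad O(0)-O(t)=\int_0^t(-\mathcal A+\mathcal S)O\,ds+\hat M[O].
\]
Here $M$ is a forward martingale and $\hat M$ a backward one, each with quadratic variation $2\gamma T\int_0^t|\nabla_pO|^2ds$. We subtract these equations for $O=G$ and add them for $O=G_2$. With Eq.~(\ref{eq:gen}) the result is
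\begin{equation}
Tt\,\overline{\mathcal DV}=G(t)-G(0)-M\!\left[\frac G2+\frac{G_2}{4\gamma}\right]+\hat M\!\left[\frac G2-\frac{G_2}{4\gamma}\right].
\label{eq:mart}
\end{equation}
By Eqs.~(\ref{eq:calm}) and (\ref{eq:size}), $|G(t)-G(0)|\le C\Theta N$, and both quadratic variations are at most $CT\Theta^2\Gamma Nt$. Once $t\ge C\Theta/T$, the inequality $\overline{\mathcal DV}\ge N$ forces one of the martingales to exceed $TNt/3$ in modulus.

A continuous martingale exceeds $x$ in modulus, with quadratic variation at most $y$, with probability at most $2e^{-x^2/2y}$. The condition on the $u_i(0)$ has probability at least $e^{-C'N}$ and is independent of the physical trajectory. Dividing by this probability, we find
\[
{\rm Prob}\left[\,\overline Q\ge\delta\,\right]\le\tfrac12e^{-\phi\beta N}+4\exp\left(C'N-\frac{TNt}{C\Theta^2\Gamma}\right).
\]
Since $\Theta=e^{C'\beta}$ and $\beta\ge1$, the second term is smaller than the first for all $t\ge\Gamma e^{\beta E}$, provided $E$ is a large enough constant. This proves Eq.~(\ref{eq:one}).

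The constant $E$ obtained in this way grows with $\ell$, so the long time bound, Eq.~(\ref{eq:two}), needs a separate argument. We drop the variables $u_i$ and label the tagged particle $0$. Let $\hat x$ be a unit vector along a box edge, and $\dot x=\hat x\cdot(p_0-N^{-1}\sum_kp_k)$. We use the Green-Kubo definition $D=\liminf_{s\to0}D_s$, with $D_s=\int_0^\infty e^{-st}\langle\dot x(0)\dot x(t)\rangle dt$. It equals $\lim{\rm MSD}/6t$ whenever that limit exists.

Let $\Phi=(s-\mathcal A-\mathcal S)^{-1}\dot x$, so that $D_s=\langle\dot x\Phi\rangle=s\langle\Phi^2\rangle+\gamma T\langle|\nabla_p\Phi|^2\rangle$. Suppose that $\mathcal DV=0$ and that $V$ and $\nabla V$ are square integrable. Equation~(\ref{eq:gen}) and a Gaussian integration by parts give
\[
\langle\dot xG\rangle=s\langle\Phi G\rangle+\langle\Phi\,(G_2+\gamma G)\rangle=s\langle\Phi G\rangle+T\big\langle\nabla_p\Phi\cdot[(p\cdot\nabla)V+\gamma V]\big\rangle .
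\]
We apply the Cauchy-Schwarz inequality, average over the momenta and let $s\to0$. This yields
\begin{equation}
D\ge\frac{T\,\big\langle\hat x\cdot\big(V_0-N^{-1}\sum_kV_k\big)\big\rangle^2}{\gamma\langle|V|^2\rangle+(T/\gamma)\langle|\nabla V|^2\rangle},
\label{eq:var}
\end{equation}
where $|\nabla V|^2$ is the sum of the squared matrix elements.

We need a field that moves particle $0$ through the whole sample and returns every other particle to its place. Fix $\theta=1/100$, then $\lambda>1$ with $\lambda^{-12}>1-\theta$, then $0<\epsilon<1-1/\lambda$. Choose a smooth function $\psi$ with $\psi(r)=0$ for $r\le\epsilon$, $0<\psi'\le\lambda$ for $r>\epsilon$, and $\psi(r)=r$ for $r\ge1$. The map $\Psi(z)=\psi(|z|)\,z/|z|$ closes a cavity of radius $\epsilon$, and it stretches no distance by more than a factor $\lambda$.

For $k\ge1$ put $z_k=r_k-r_0$ and $y_k=\Psi(z_k)$. Let $j_k$ and $\mathsf A_k$ be the determinant and the adjugate of $\nabla\Psi(z_k)$. Let $U'(Y)$ be the energy of the $N-1$ particles at the positions $Y=(y_k)$, and put $\Delta=U-U'(Y)$. We take
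\begin{equation}
V_0=e^{\beta\Delta}\Big(\prod_{l\ge1}j_l\Big)\hat x,\qquad V_k=V_0-e^{\beta\Delta}\Big(\prod_{l\ge1,\,l\ne k}j_l\Big)\mathsf A_k\hat x .
\label{eq:cavity}
\end{equation}
The whole field vanishes if any $|z_k|\le\epsilon$, and $V_k=0$ if $|z_k|\ge1$. Piola's identity $\nabla_{z_k}\cdot(\mathsf A_k\hat x)=0$ and the relation $(\nabla\Psi)\mathsf A_k\hat x=j_k\hat x$ give
\[
\nabla\cdot(e^{-\beta U}V)=\sum_{k\ge1}\nabla_{z_k}\cdot\big[e^{-\beta U}(V_k-V_0)\big]=-\Big(\prod_lj_l\Big)\sum_{k\ge1}\hat x\cdot\nabla_{y_k}e^{-\beta U'} .
\]
This is zero by translation invariance, so $\mathcal DV=0$.

Let $\langle\cdot\rangle'$ be the average with the interaction energy $W_0$ of particle $0$ switched off. Let $\mu$ be the excess chemical potential, $e^{-\beta\mu}=\langle e^{-\beta W_0}\rangle'$. Changing variables from the $z_l$ to the $y_l$ gives $\langle V_0\rangle=e^{\beta\mu}\hat x$. For $\langle V_k\rangle$ we make the same change for all $l\ne k$. The integral over these variables does not depend on $y_k$, again by translation invariance. What remains is $\int(j_k-\mathsf A_k)\hat x\,dz_k$ over the unit ball. It vanishes, because the two terms give $4\pi\int_0^1\psi^2\psi'dr$ and $(4\pi/3)\int_0^1(r\psi^2)'dr$, both equal to $4\pi/3$. The numerator of Eq.~(\ref{eq:var}) is therefore $T(1-1/N)^2e^{2\beta\mu}$.

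The denominator is sensitive to rare compressed regions, which we control by an exponential moment. Let $W_k^+=\sum_lh_{kl}$ and $W_k^-=\sum_lg_{kl}$, and let $\omega_k=e^{-|z_k|}$ with the minimum image distance. We claim that the weighted local repulsion $X=\sum_{k\ge1}\omega_kW_k^+$ satisfies
\begin{equation}
\langle e^{\beta X/4}\rangle\le e^{C\beta}.
\label{eq:moment}
\end{equation}
The same holds for $\langle\cdot\rangle'$, with particle $0$ omitted from $W_k^\pm$.

To see this, put $\sigma_k=\max(W_k^+-2W_k^--2w_0,0)$. The weights $\omega$ of nearby cells are comparable, and their sum over all cells is bounded. Equation~(\ref{eq:cell}) then gives $2\sum_k\omega_k(W_k^-+w_0)\le C\sum_c\omega_cn_c^2\le X/2+C$. It follows that
\[
X\le2\sum_{k\ge1}\omega_k\sigma_k+C .
\]
Deleting particle $k$ changes $X$ to $X^{(k)}$, with $0\le X-X^{(k)}\le2W_k^+$. By Eq.~(\ref{eq:insert}), the density of $r_k$ given all other positions is at most $2L^{-3}e^{\beta(w_0-W_k^++W_k^-)}$. Hence, for $0\le\zeta\le\beta/4$,
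\[
\langle\omega_k\sigma_ke^{\zeta X}\rangle\le\frac2{L^3}\Big\langle e^{\zeta X^{(k)}}\int dr_k\,\omega_k\sigma_ke^{-\beta\sigma_k/2}\Big\rangle\le\frac C{L^3}\langle e^{\zeta X}\rangle .
\]
These averages are finite because $\zeta X\le\beta H/2$. Summing over $k$ gives $d\ln\langle e^{\zeta X}\rangle/d\zeta\le C$, and integrating over $\zeta$ gives Eq.~(\ref{eq:moment}).

We can now bound $V$. Let $n$ count the particles within $3.5$ of particle $0$. By Eq.~(\ref{eq:cell}), $n^5\le C(1+X)$. Where $V\ne0$ we have $W_0\le Cn$. A pair $k,l\ge1$ contributes to $\Delta$ only if one member is in the unit ball and both are among these $n$ particles. Let $r$ and $r'$ be its separations before and after $\Psi$ is applied. Since $r'\le\lambda r$, we have $h(r')\ge h(\lambda r)\ge(1-\theta)h(r)-C$. Therefore
\[
v(r)-v(r')\le2\theta\,h(r)-\theta\,h(r')+C .
\]
The sum of $h(r)$ over these pairs is at most $3X$. We call the sum of $h(r')$ over them $H_Y$. Then
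\[
\Delta\le6\theta X-\theta H_Y+Cn^2\le X/16-\theta H_Y+C .
\]
Differentiating Eq.~(\ref{eq:cavity}) produces only derivatives of $\Psi$, the forces in these pairs, and the forces on particle $0$. With $|v'|\le C(1+h)^2$ and $\beta\ge1$,
\[
|V|^2+|\nabla V|^2\le C^{n+1}\beta^2(1+X+H_Y)^4e^{2\beta\Delta}\le e^{\beta X/4+C\beta}.
\]
By Eq.~(\ref{eq:moment}), the denominator of Eq.~(\ref{eq:var}) is at most $\Gamma e^{C\beta}$. Finally $-W_0\le3n/2\le X/4+C$, so Eq.~(\ref{eq:moment}) for $\langle\cdot\rangle'$ gives $\mu\ge-C$. This proves Eq.~(\ref{eq:two}).

The cavity flow conserves $Y$ up to translation, and so it can be resolved basin by basin. We may multiply $V$ by any smooth translation invariant function $\varphi(Y)$ without spoiling $\mathcal DV=0$ or $\langle V_k\rangle=0$. Let $\mathcal R(Y)=|V|^2/|V_0|$, evaluated at $z_k=\Psi^{-1}(y_k)$. At high friction the term with $\nabla V$ in Eq.~(\ref{eq:var}) drops out. The same change of variables as before then bounds $\gamma D/T$ from below by $(1-1/N)^2e^{\beta\mu}(\langle\varphi\rangle')^2/\langle\varphi^2\mathcal R\rangle'$.

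By approximation this bound extends to all bounded $\varphi$. We sort the basins of the $(N-1)$-particle system into finitely many bins of depth $e$, with probabilities $P'(e,T)$ and conditional averages $\langle\cdot\rangle'_e$. Choosing $\varphi=1/\langle\mathcal R\rangle'_e$ in each bin gives
\begin{equation}
\liminf_{\gamma\to\infty}\frac{\gamma D}{T}\ \ge\ \Big(1-\frac1N\Big)^2\sum_eP'(e,T)\,d_{st}(e,T),\qquad d_{st}(e,T)=\frac{e^{\beta\mu}}{\langle\mathcal R\rangle'_e}.
\label{eq:sum}
\end{equation}
This has the structure of the sum in Eq.~(\ref{eq:lss}), but it needs no dynamical input, time window or fit. The estimates above also give $\sum_eP'/d_{st}=e^{-2\beta\mu}\langle|V|^2\rangle\le e^{C\beta}$. Even the harmonic mean of these static diffusivities is thus at worst Arrhenius.

These results also bear on the decoupling of diffusion from the viscosity $\eta_s$, which Ref.~\cite{lss} related to the width of the distribution of local diffusivities. Exchanging identical particles relaxes neither the density nor the stress. Our bounds therefore say nothing about $\eta_s$, and they do not exclude a thermodynamic glass transition. They do leave only two possibilities. Either $T\ln\eta_s$ remains bounded on cooling, or there is no fractional Stokes-Einstein law $D\propto\eta_s^{-\xi}$ with a fixed $\xi>0$. Indeed, if $T\ln\eta_s\to\infty$, Eq.~(\ref{eq:two}) gives $D\eta_s\ge\eta_s^{1-o(1)}$.

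Three limitations should be kept in mind. First, we have not optimized $E$ and $E_*$, and the values implied by the proofs exceed the measured barriers by many orders of magnitude. The bounds do not conflict with Eq.~(\ref{eq:lss}) as a fit in the simulated range, and they do not locate the depth at which it fails. Second, a thermostat is required. The bounds remain of Arrhenius form even if $\gamma$ is exponentially small in $1/T$, but strictly Newtonian dynamics is not covered. Third, Eqs.~(\ref{eq:two}) and (\ref{eq:sum}) refer to full equilibrium, which is expected to be crystalline at large $N$ and low $T$ \cite{phase}. The statements about metastable amorphous basins rest on Eq.~(\ref{eq:one}) and concern motion over any fixed distance.

In summary, we have shown that the barrier for local diffusion in the Kob-Andersen model is bounded, uniformly in temperature, system size and basin depth, for all basins of bounded free energy per particle. The same is true of the activation energy of the equilibrium diffusion coefficient. The representation of $D$ as a sum over basins survives at high friction as an exact inequality with static terms. The divergence of the barrier at the Kauzmann energy does not survive. The AG, Vogel-Fulcher and parabolic \cite{ecg} laws can describe self-diffusion in this model only over a limited range.

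\begin{thebibliography}{99}
\bibitem{model} The mixture contains $80\%$ $A$ and $20\%$ $B$ particles, all of unit mass, and $k_B=1$. The Lennard-Jones energy and length parameters are $(1,1)$, $(1.5,0.8)$ and $(0.5,0.88)$ for $AA$, $AB$ and $BB$ pairs. Each potential is truncated and shifted at $2.5$ times its length parameter. We round the kink at the cutoff so that $v$ is smooth. Only bounds on $v$ and $v'$ are used, so no constant depends on how narrow the rounding is.
\bibitem{window} In Ref.~\cite{lss} the slope is taken over a common window, set by the ensemble averaged MSD. Here each trajectory is followed until its own MSD reaches one, so that the slowest trajectories are also resolved.
\end{thebibliography}

\end{document}
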